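\documentclass[a4paper]{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}

\newcommand{\p}{{\mathbb P}}
\newcommand{\z}{{\mathbb Z}}
\newcommand{\C}{{\mathbb C}}
\renewcommand{\O}{{\mathcal O}}
\newcommand{\I}{{\mathcal I}}
\newcommand{\cS}{{\mathcal S}}
\newcommand{\cG}{{\mathcal G}}
\newcommand{\da}{\dashrightarrow}
\newcommand{\Sec}{\operatorname{Sec}}
\newcommand{\pic}{\operatorname{Pic}}
\newcommand{\ch}{\operatorname{ch}}
\newcommand{\tr}{\operatorname{tr}}

\begin{document}
\title{Special birational self-maps of quadrics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A birational self-map of a smooth quadric $Q^r$ is special if its base scheme is smooth and irreducible. Hern\'andez classified these maps for $r\in\{3,4\}$. We classify them for every $r$ when the base locus has dimension at most $3$ or codimension $2$, which settles the cases $r=5$ and $r=6$. We also show that the base locus of the inverse has codimension $2$ unless $r\in\{6,8,12,24\}$. No smoothness assumption is made on the inverse.
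\end{abstract}
\maketitle

\section{Introduction}

Let $Q^r\subset\p^{r+1}$ be a smooth complex quadric of dimension $r\geq3$. A birational map $\Phi:Q^r\da Q^r$ is \emph{special} if its base scheme $X$ is non-empty, smooth and irreducible. It has \emph{type} $(a,b)$ if $\Phi$ and $\Phi^{-1}$ are given by forms of degree $a$ and $b$, respectively.

For self-maps of $\p^r$, special transformations were classified by Crauder and Katz \cite{c-k} when $\dim X\leq2$, by Staglian\`o \cite{sta2} when $\dim X=3$, and by Ein and Shepherd-Barron \cite{e-sb} in codimension $2$. Alzati and Sierra \cite{a-s} replaced the target by a prime Fano manifold. For quadrics, Hern\'andez \cite{her} proved that $Q^3$ and $Q^4$ carry exactly one type each (see also \cite{q4} for $Q^4$). We know of no classification for any $r\geq5$. Our main results are the following.

\begin{theorem}\label{thm:dim}
Let $\Phi:Q^r\da Q^r$ be special of type $(a,b)$, with $\dim X\leq3$. Then one of the following holds, and each case occurs:
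\begin{enumerate}
\item[(I)] $r=3$, $(a,b)=(2,2)$ and $X$ is a rational normal quartic;
\item[(II)] $r=4$, $(a,b)=(3,3)$ and $X$ is a non-minimal K3 surface of degree $10$ with two skew $(-1)$-lines;
\item[(III)] $r=5$, $(a,b)=(4,4)$ and $X$ is a threefold of degree $18$ with a resolution
$$0\to\cS\oplus\O(-1)^{\oplus2}\to\O^{\oplus7}\to\I_X(4)\to0,$$
where $\cS$ is the spinor bundle of $Q^5$;
\item[(IV)] $r=6$, $(a,b)=(2,2)$ and $X$ is a hyperplane section of $\p^2\times\p^2\subset\p^8$;
\item[(V)] $r=7$, $(a,b)=(2,4)$ and $X$ is a three-dimensional linear section of the spinor tenfold $\mathbb S\subset\p^{15}$.
\end{enumerate}
\end{theorem}

Cases (I) and (II) are the classification for $r\leq4$ of \cite{her}, which we use and do not reprove.

\begin{theorem}\label{thm:codim}
If $\Phi:Q^r\da Q^r$ is special and $X$ has codimension $2$, then $\Phi$ is as in (I), (II) or (III).
\end{theorem}

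\begin{corollary}
For each $r\in\{3,4,5,6\}$, the special self-maps of $Q^r$ are of exactly one type, given by (I), (II), (III) and (IV), respectively.
\end{corollary}

\begin{theorem}\label{thm:inverse}
Let $\Phi:Q^r\da Q^r$ be special, and assume that the base locus of $\Phi^{-1}$ has codimension at least $3$. Then either $(a,b)=(2,2)$ and $r\in\{6,12,24\}$, and these three cases occur, or else $(a,b)=(3,3)$ and $r=8$.
\end{theorem}

These results fall short of a classification in all dimensions. In particular, we do not decide whether the last case of Theorem \ref{thm:inverse} exists. Remark \ref{rem:open} lists what is left.

Section \ref{sec:pre} contains the numerical relations imposed by the two contractions of the blowing-up of $X$. In Section \ref{sec:inverse} we compute the Chern character of this blowing-up from both sides. Once Barth's theorem applies, this gives a congruence forcing $b$ to divide $4$. In Section \ref{sec:codim} a Diophantine equation reduces codimension $2$ to $r\leq5$, and the resolution in (III) is recovered from a section of $\I_X\otimes\cS(4)$. In Section \ref{sec:dim} we show that, in the remaining quadratic cases, the normal spaces of $X$ form a family of maximal isotropic subspaces. This makes $\dim X$ odd and leads to (V). Existence is proved in Section \ref{sec:ex}.

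\section{Preliminaries and first results}\label{sec:pre}

Let $\Phi:Q\da Q'$ be special of type $(a,b)$, where $Q$ and $Q'$ are copies of $Q^r$. Note that $a,b\geq2$. Put $n:=\dim X$ and $d:=\deg X$. The ideal sheaf $\I_X$ and the normal bundle $N$ are taken in $Q$. Let $\sigma:W\to Q$ be the blowing-up of $X$, with exceptional divisor $E$, and let $\tau:W\to Q'$ be the induced morphism. Let $H$ and $H'$ be the pull-backs of the two hyperplane classes. We use the same letters for their restrictions.

The next facts are proved as for $\p^r$ (see \cite[\S\S1--2]{e-sb} and \cite[\S2]{a-s}). As $\pic W$ has rank $2$, the exceptional locus of $\tau$ is a prime divisor $E'$. Its image $Y$ is the base locus of $\Phi^{-1}$. By \cite[Theorem 1.1]{e-sb}, near a general point of $Y$ the map $\tau$ is the blowing-up of a smooth centre. Since $(H,E)$ and $(H',E')$ are both bases of $\pic W$, we have
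$$E=aH-H',\qquad E'=bH'-H.$$
Set $p:=\operatorname{codim}X-1$, $q:=\operatorname{codim}Y-1$ and $e:=ab-1$.

\begin{proposition}[Numerology]\label{prop:num}
With this notation:
\begin{enumerate}
\item[(i)] $K_W=-qH-pH'$ and $r=ap+q=bq+p$;
\item[(ii)] $n+1=bq$, $(a-1)p=(b-1)q$ and $pe=r(b-1)$;
\item[(iii)] $h^0(\I_X(a-1))=0$, $h^0(\I_X(a))=r+2$, and $H^i(\I_X(t))=0$ for $i\geq1$ and $t\geq a-q$.
\end{enumerate}
\end{proposition}

\begin{proof}
Writing $K_W=-rH+pE=-rH'+qE'$ in the basis $(H,H')$ gives (i), and (ii) follows. The divisor $H'-H=(1-b)H'+E'$ is not effective, and $h^0(W,H')=r+2$. Finally $tH-E=K_W+(t-a+q)H+(p+1)H'$, so the Kawamata--Viehweg theorem gives the vanishing.
\end{proof}

Let $D_i:=H^{r-i}\cdot H'^i$. This sequence is positive and log-concave by the Hodge inequalities. Moreover $D_i=2a^i$ for $i\leq p$, and $D_{r-i}=2b^i$ for $i\leq q$. Let $M:=N^*(a)$, and write $c(M^*)^{-1}=\sum s_j$.

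\begin{proposition}[Fundamental formulae]\label{prop:ff}
The following hold.
\begin{enumerate}
\item[(i)] $s_j\cdot H^{n-j}=aD_{p+j}-D_{p+j+1}$ for $0\leq j\leq n$. In particular $s_n=2e$.
\item[(ii)] Let $p=1$ and $r\geq5$. Then $u:=D_2/2=a^2-d/2$ and $v:=D_{r-2}/2$ are integers and, with $\gamma:=(r^2-r+2)/2$,
$$(q^2+\gamma-aq-u)v+2qb+1+rb=r^2+\gamma.$$
\item[(iii)] If $q\geq2$ and $c_1(N)=\nu_1H$, then
$$(r-2)(b^2-1)+(p+2)e^2-2\nu_1be=0.$$
\item[(iv)] If moreover $q\geq3$ and $2\ch_2(N)=\nu_2H^2$, then
$$(r-6)(b^3-1)-pe^3+3\nu_1be^2-3\nu_2b^2e=0.$$
\end{enumerate}
\end{proposition}

\begin{proof}
The class $H'$ restricts to the tautological class of $E=\p(M)$, so both sides of (i) equal $E\cdot H^{n-j}\cdot H'^{p+j}$.

For $r\geq5$ we have $H^4(Q,\z)=\z H^2$. Hence $u,v\in\z$ and $[X]=(d/2)H^2$. Since $c_2(Q)=\gamma H^2$, the blow-up formula \cite[\S15.4]{ful} gives
$$c_2(W)=\gamma H^2+(d/2)H^2-rHE=(\gamma-aq-u)H^2+rHH'.$$
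As $\chi(W,kH')=\chi(\O_{Q'}(k))$ for all $k$, Riemann--Roch yields $(c_1^2+c_2)(W)\cdot H'^{r-2}=2(r^2+\gamma)$. This is (ii).

The blow-up formula for the Chern character reads
$$\ch(T_W)=\ch(T_Q)+(\exp(E)-1)+(\exp(-E)-1)\ch(N),$$
and $k!\ch_k(T_Q)=(r+2-2^k)H^k$ for $k\geq1$. If $k\leq q$, a general $k$-dimensional linear section of $Q'$ misses $Y$. On its preimage $T_W=\tau^*T_{Q'}$, $H=bH'$ and $E=eH'$. Taking the terms of degree $k=2$ and $k=3$ gives (iii) and (iv).
\end{proof}

\begin{remark}\label{rem:known}
We will repeatedly use two known results.
\begin{enumerate}
\item[(i)] (Barth--Larsen \cite{lar}) The restriction $H^i(\p^{r+1},\z)\to H^i(X,\z)$ is an isomorphism for $i\leq2n-r-1=(a-2)p+q-3$.
\item[(ii)] (Fujita \cite{fuj}) Let $T\subset\p^m$, $m\geq7$, be a smooth non-degenerate threefold with $\dim\Sec T\leq6$. Up to isomorphic projection, $T$ is the Veronese threefold $v_2(\p^3)$, its projection from one of its points, or a hyperplane section of $\p^2\times\p^2$. So $\deg T\leq8$, and only the last one is linearly normal in $\p^7$.
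\end{enumerate}
\end{remark}

When $a=2$, the map extends to the ambient space. Let $V$ be the space of quadrics of $\p^{r+1}$ containing $X$. It has dimension $r+3$ and defines $X$ as a scheme.

\begin{lemma}\label{lem:ext}
Let $a=2$. Then $V$ defines a birational map of $\p^{r+1}$ onto a quadric $Z\subset\p^{r+2}$ having $Q'$ as a hyperplane section. Moreover $\Sec X$ is a hypersurface, and its general entry locus is a quadric of dimension $q-1$.
\end{lemma}

\begin{proof}
Let $g$ and $g'$ be equations of $Q$ and $Q'$, and let $f=(f_0,\dots,f_{r+1})$ define $\Phi$. Then $g'(f)=gh$ for some quadric $h$. The left side is singular along $X$ and $Q$ is smooth, so $h\in V$. Thus $R:=g'(f)-gh\in S^2V$ is a quadratic relation. It defines a quadric $Z$ whose section by the hyperplane $g=0$ is $Q'$. Hence $Z$ is smooth or is a cone with vertex a point outside $Q'$. In both cases it is factorial.

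On the blowing-up $\widehat W$ of $\p^{r+1}$ along $X$ we have $W\in|H'|$, so $H'^{r+1}=2$ and $\widehat W\to Z$ is birational. As before, its exceptional locus is a prime divisor of class $bH'-H$. Since $K_{\widehat W}=-qH-(p+1)H'$, its discrepancy is $q$. Its image contains $Y$, so \cite[Theorem 1.1]{e-sb} applies at a general point of that image. Therefore its general fibre is a $\p^q$ on which $H$ has degree $1$ and $E$ has degree $2$, that is, a linear space meeting X in a quadric. All secant lines not contained in $X$ are contracted, so the claim follows (cf. \cite[Proposition 2.3]{e-sb}).
\end{proof}

\section{Case $q\geq2$}\label{sec:inverse}

\begin{proposition}\label{prop:prime}
If $q\geq2$ and $H^2(X,\z)=\z H$, then $(a,b)=(2,2)$ and $q$ is even.
\end{proposition}

\begin{proof}
Proposition \ref{prop:ff}(iii) holds with $\nu_1\in\z$. Modulo $b$ we have $e\equiv-1$ and $r\equiv p$, so it gives $b\mid4$. Modulo $e$ we have $r(b-1)\equiv0$, so it gives $e\mid2(b^2-1)$. If $b=2$ then $2a-1\mid6$, whence $a=2$, $p=q$ and $r=3q$. The equation becomes $2\nu_1=3q+2$, so $q$ is even.

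If $b=4$ then $4a-1\mid30$, whence $a=4$, $p=q$ and $r=5q$. Now the equation is $2\nu_1=5q+7$, so $q\geq3$. By Remark \ref{rem:known}(i), Proposition \ref{prop:ff}(iv) holds with $\nu_2\in\z$. Modulo $b$ it gives $b\mid6$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:inverse}]
Assume first that $a\geq3$. By Proposition \ref{prop:prime} and Remark \ref{rem:known}(i) we have $(a-2)p+q\leq4$. Together with $(a-1)p=(b-1)q$, this leaves $(a,b,p,q)=(3,3,2,2)$, where $r=8$, and $(3,2,1,2)$, where $r=5$. In the second case $v=4$, and Proposition \ref{prop:ff}(ii) reads $4(9-u)=17$, which is impossible.

Now let $a=2$. By Lemma \ref{lem:ext} and Proposition \ref{prop:num}, $X\subset\p^{r+1}$ is a non-degenerate, linearly normal manifold with quadratic entry locus and secant defect $\delta=q-1\geq1$. In particular it is conic-connected \cite{rus}. Also $n=bq-1\geq3$ and $r+1=2n+2-\delta$. By \cite{i-r}, either $X$ is Fano with $\pic X=\z H$, or it is one of the following.
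\begin{itemize}
\item The Veronese variety $v_2(\p^n)$, or its projection from the span of $v_2(\p^s)$ with $0\leq s\leq n-2$. Here $\delta=1$, and the span has dimension $2n$ or at least $3n-1$. It cannot be $2n+1$.
\item A Segre variety $\p^i\times\p^j$. Here $\delta=2$, so $ij=i+j$ and $n=4$. This contradicts $n+1=3b$.
\item A hyperplane section of $\p^i\times\p^j$ with $i,j\geq2$. Here $\delta=1$, so again $ij=i+j$. Hence $n=3$, $b=2$ and $r=6$.
\end{itemize}
If $\pic X=\z H$, then $b=2$, $q$ is even and $n-\delta=q$ by Proposition \ref{prop:prime}. For $\delta\geq3$, Russo's divisibility theorem \cite{rus} says that $2^{\lfloor(\delta-1)/2\rfloor}$ divides $n-\delta$. Therefore $q\in\{2,4,8\}$ and $r=3q$. These cases occur by Example \ref{ex:severi}.
\end{proof}

\section{Case $p=1$}\label{sec:codim}

\begin{proposition}[Numerical invariants in codimension $2$]\label{prop:list}
If $p=1$ and $r\geq5$, then $r=5$, $(a,b)=(4,4)$, $d=18$ and $(D_i)=(2,8,14,14,8,2)$.
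\end{proposition}

\begin{proof}
All the cases of Theorem \ref{thm:inverse} have $p\geq2$. So $q=1$ and $a=b=r-1$, and Proposition \ref{prop:ff}(ii) becomes
\begin{equation}\label{eq:kappa}
v(\kappa+1-u)=\kappa,\qquad\kappa:=(r^2-3r+4)/2.
\end{equation}
In particular $u\leq\kappa$. Log-concavity gives $u,v\geq a$. Hence $e/2<d/2<e$, because $d/2=a^2-u$ and $e=a^2-1$. By the self-intersection formula, $c_2(N)=(d/2)H^2$.

Let $r\geq7$. Then $c_1(N)\in\z H$ by Remark \ref{rem:known}(i). So $s_n=2e$ is a multiple of $H^n=d$, contradicting $e<d<2e$.

For $r=5$ and $r=6$, the number $\kappa$ is the prime $7$ or $11$, and \eqref{eq:kappa} forces $u=v=\kappa$. This gives the statement for $r=5$.

Let $r=6$. Then $d=28$ and $(D_i)=(2,10,22,28+\varepsilon,22,10,2)$ for some $\varepsilon\in\z$. We have $c_1(M)=x:=4H-K_X$ and $c_2(M)=5xH-11H^2$. By Proposition \ref{prop:ff}(i),
$$(s_jH^{4-j})_j=(28,\ 82-\varepsilon,\ 118+5\varepsilon,\ 100,\ 48).$$
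Using $s_j=xs_{j-1}-c_2(M)s_{j-2}$ we find
\begin{align*}
(x^jH^{4-j})_j&=(28,\ 82-\varepsilon,\ 220,\ 496+22\varepsilon,\ 360+220\varepsilon),\\
(k_j)_j:=(K_X^jH^{4-j})_j&=(28,\ 30+\varepsilon,\ 12+8\varepsilon,\ 26\varepsilon,\ 124\varepsilon-280).
\end{align*}
Riemann--Roch, with $c(N)=1+(K_X+6H)+14H^2$, gives
$$360\chi(\O_X(4))=4365k_0-594k_1+155k_2-33k_3+3k_4=105420+160\varepsilon.$$
On the other hand $\chi(\O_X(4))=h^0(\O_Q(4))=294$ by Proposition \ref{prop:num}(iii). So $160\varepsilon=420$, a contradiction.
\end{proof}

We recall some facts on the spinor bundle $\cS$ of $Q^5$ (see \cite{ott}, \cite{kap}). It is stable and exceptional, of rank $4$, with $c_1(\cS)=-2$ and $\cS^*\cong\cS(1)$. It has no sections and no intermediate cohomology, and there is an exact sequence
\begin{equation}\label{eq:spinor}
0\to\cS\to\C^8\otimes\O\to\cS(1)\to0.
\end{equation}
The space $\C^8$ has a non-degenerate quadratic form for which every fibre $\cS_x$ is isotropic. For a non-zero isotropic vector $s$, the set $\{x\in Q^5\mid s\in\cS_x\}$ is a plane.

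\begin{lemma}\label{lem:section}
Let $X$ be as in Proposition \ref{prop:list}. Then $h^0(\I_X(5))=39$ and $H^0(\I_X\otimes\cS(4))\neq0$.
\end{lemma}

\begin{proof}
As in the last proof, the $D_i$ determine the numbers $K_X^jH^{3-j}$, and hence the Hilbert polynomial of $X$. In particular $K_XH^2=12<d$, so $H^0(K_X-tH)=0$ for $t\geq1$. The Hilbert polynomial is thus that of Example \ref{ex:spinor}. The rational cohomology of $Q^5$ is generated by $H$, so $\I_X(4)$ has the Chern character of $7[\O]-[\cS]-2[\O(-1)]$. Therefore $h^0(\I_X(5))=49-8-2=39$ and, by \eqref{eq:spinor},
$$\chi(\I_X\otimes\cS(4))=-\chi(\cS\otimes\cS)=\chi(\cS\otimes\cS^*)=1.$$
It suffices to show that $H^2$ and $H^4$ of $\I_X\otimes\cS(4)$ vanish. For $t\geq2$, the space $H^4(\I_X\otimes\cS(t))$ is dual to
$$H^0(X,\cS(1-t)\otimes K_X)\subset H^0(K_X+(1-t)H)^{\oplus8}=0.$$
Tensor \eqref{eq:spinor} with $\I_X(3)$ and with $\I_X(2)$. If $H^3(\I_X(2))=0$, we get injections
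$$H^2(\I_X\otimes\cS(4))\hookrightarrow H^3(\I_X\otimes\cS(3))\hookrightarrow H^4(\I_X\otimes\cS(2))=0.$$

To prove $H^3(\I_X(2))=0$ we use a general link of $X$, as in \cite{p-s}. Let $T\subset W$ be the intersection of two general members of $|H'|$. It is a smooth irreducible threefold. The non-trivial fibres of $\sigma$ are mapped by $\tau$ to a three-dimensional family of lines, and containing a line imposes four conditions on $T$. So $T$ meets each fibre in at most one reduced point, and $\sigma$ embeds $T$ in $\p^6$ with degree $D_2=14$.

The bundle $\O_W(H-H')=\O_W(K_W+2H)$ has no cohomology. The Koszul complex of $T$ then identifies the kernel and cokernel of $H^0(W,H)\to H^0(T,H)$ with $H^1(H-2H')$ and $H^2(H-2H')$. These are dual to $H^4(\I_X(2))=0$ and $H^3(\I_X(2))$, respectively. If the latter were non-zero, $T$ would be an isomorphic projection of a non-degenerate threefold of $\p^7$. This contradicts Remark \ref{rem:known}(ii).
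\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:codim}]
By \cite{her} and Proposition \ref{prop:list}, it remains to find the resolution for $r=5$. Let $U:=H^0(\I_X(4))$. Lemma \ref{lem:section} gives a non-zero linear map $s:U^*\to\C^8$ with $s(\Phi(x))\in\cS_x$ for all $x\notin X$. Let $\Lambda$ be its image, so that $\Lambda^*\subset U$. Identify $\C^8$ with its dual. As the $\cS_x$ are isotropic, the composition
$$\cS\to\Lambda^*\otimes\O\to\I_X(4)$$
is zero. The pull-back by $s$ of the quadratic form vanishes on $Q'$. Hence either $\Lambda$ is isotropic, or $s$ is injective with non-degenerate image.

Suppose that $\Lambda$ is isotropic, so $\dim\Lambda\leq4$. Let $\mathcal F$ be the saturation of the image of $\cS$ in $\Lambda^*\otimes\O$. It has rank $\rho\in\{1,2,3\}$, and stability gives $-\rho/2<c_1(\mathcal F)\leq0$. If $c_1(\mathcal F)=0$, then $\mathcal F$ is a constant subbundle, contradicting $\Lambda^*\subset U$. So $\rho=3$, $\dim\Lambda=4$, and the quotient by $\mathcal F$ is a subsheaf of $\O(1)$. Then the quartics of $\Lambda^*$ are products of a fixed cubic with linear forms. This is impossible, since $X$ is irreducible and $h^0(\I_X(3))=0$.

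So $\Lambda^\perp$ is spanned by a non-isotropic vector, and $\cS$ is a subbundle of $U\otimes\O$. The quotient $\cG$ has rank $3$, with $c_1(\cG)=2$, $H^0(\cG)=U$ and $h^0(\cG(1))=41$. The kernel $\mathcal K$ of the surjection $\cG\to\I_X(4)$ is locally free of rank $2$. It satisfies $c_1(\mathcal K(1))=0$, $h^0(\mathcal K)=0$ and $h^0(\mathcal K(1))\geq41-39=2$. Two independent sections of $\mathcal K(1)$ are generically independent, since otherwise they would factor through some $\O(k)$ with $k\geq1$, giving a section of $\mathcal K$. Their determinant is then a non-zero constant, so $\mathcal K\cong\O(-1)^{\oplus2}$. As $H^1(\cS(1))=0$, we obtain the resolution in (III).
\end{proof}

\section{Case $n\leq3$}\label{sec:dim}

The cases not yet covered have $a=2$ and $q=1$, so that $r=2n+1$ and $b=n+1$. We start with a result valid for every $n$. For $x\in X$, let $P_x\subset V^*$ be the space of functionals $f\mapsto f(x,z)$ with $z\in\C^{r+2}$, where $f(\cdot,\cdot)$ is the polar form of $f$. These spaces are the fibres of $N_{X/\p^{r+1}}(-2)$. We have $\dim V=2n+4$ and $\dim P_x=n+2$. Evaluating the relation $R$ of Lemma \ref{lem:ext} at $x+tz$ and taking the coefficient of $t^2$ shows that $P_x$ is isotropic for $R$.

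\begin{proposition}\label{prop:parity}
Let $a=2$ and $q=1$. For general $x,y\in X$, the space $P_x\cap P_y$ is the line spanned by $w(x,y):f\mapsto f(x,y)$. The form $R$ is non-degenerate, and $n$ is odd.
\end{proposition}

\begin{proof}
Clearly $w(x,y)\in P_x\cap P_y$, and it is non-zero unless the line $xy$ lies in $X$. The dimension of $P_x\cap P_y$ equals the codimension of $P_x+P_y$. This is the dimension of the space of quadrics of $V$ singular along $xy$.

Let $\ell$ be the fibre of $\tau$ over a general point $y'\in Y$. Then $\sigma(\ell)$ is a line meeting $X$ in length $2$, so it is a limit of general secant lines. The quadrics of $V$ singular along it inject into $H^0(W,H')$, because $Q$ is smooth. Each one gives a hyperplane section of $Q'$ whose pull-back is singular along $\ell$. As $\tau$ is a smooth blowing-up near $y'$, that section is singular at $y'$. Only one hyperplane is tangent to $Q'$ at $y'$, so the first claim follows by semicontinuity.

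If $R$ were degenerate, its radical would be a line contained in every $P_x$, hence spanned by $w(x,y)$. Then $\Sec X\setminus X$ would be mapped to the vertex of $Z$. But $\sigma(\ell)$ is mapped to $y'\in Q'$. So $R$ is non-degenerate and the $P_x$ are maximal isotropic subspaces. They belong to one family since $X$ is connected. Hence $1=\dim(P_x\cap P_y)\equiv n+2\pmod2$.
\end{proof}

\begin{proposition}\label{prop:mukai}
If $r=7$ and $(a,b)=(2,4)$, then $X$ is a linear section of $\mathbb S\subset\p^{15}$.
\end{proposition}

\begin{proof}
Here $n=3$, and $x\mapsto P_x$ defines a morphism $\varphi:X\to\mathbb S$. Let $L:=\varphi^*\O(1)$, which is nef, and let $l_j:=L^jH^{3-j}$. The bundle $M$ has the same Chern classes as $N^*_{X/\p^8}(2)$, the pull-back of the dual tautological bundle of $\mathbb S$. Thus $c_1(M)=2L$ and $c(M)c(M^*)=1$. Numerically we get $s_1=2L$, $s_2=2L^2$, and
$$c_1(X)=2L-H,\qquad c_2(X)=2L^2-6LH+6H^2.$$
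Now apply Proposition \ref{prop:ff}(i) with $D_3=16$ and $D_6=8$. Apply also Riemann--Roch to $\chi(\O_X(1))=9$ and $\chi(\O_X(2))=35$, which hold by Proposition \ref{prop:num}(iii). We obtain
\begin{align*}
2d+2l_1+l_2&=60,\\
3d+5l_1-l_2+2l_3&=108,\\
15d+13l_1+5l_2+2l_3&=420.
\end{align*}
So $l_1=12$, $l_2=36-2d$ and $2l_3=84-5d$. The sectional genus $\pi$ satisfies $2\pi-2=3d-24$, and $l_3\geq0$, so $8\leq d\leq16$. The Hodge inequalities $l_1^2\geq dl_2$ and $l_2^2\geq l_1l_3$ read
$$(d-6)(d-12)\geq0,\qquad(d-12)(2d-33)\geq0.$$
Hence $d=l_1=l_2=12$, and $L\equiv H$ by the Hodge index theorem. So $X$ is Fano, and $L=H=-K_X$.

Therefore $\varphi$ is induced by a linear map $\iota:\C^9\to\C^{16}$. Recall that the ten quadrics defining $\mathbb S$ form a symmetric bilinear map $\Gamma:\C^{16}\times\C^{16}\to V^*$. If two pure spinors represent subspaces meeting in a line, their image under $\Gamma$ spans that line (see \cite{muk}). Thus $\Gamma(\iota x,\iota y)$ and $w(x,y)$ are non-zero, generically proportional sections of $V^*\otimes\O(1,1)$ on $X\times X$. Since $-K_X=H$, the threefold $X$ is not covered by lines, so $w$ vanishes in codimension at least $2$. The ratio of the two sections is therefore a non-zero constant. As $X$ spans $\p^8$, the map $\iota$ pulls the equations of $\mathbb S$ back to a basis of $V$. It is injective because $X$ is not a cone, and so $X=\mathbb S\cap\p^8$.
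\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:dim}]
If $p=1$, apply Theorem \ref{thm:codim}. If $p\geq2$ and $n\leq3$, Proposition \ref{prop:num} leaves
$$(n,r,a,b)\in\{(2,5,2,3),\ (3,6,2,2),\ (3,7,2,4)\}.$$
The first case is excluded by Proposition \ref{prop:parity}. In the second, $X\subset\p^7$ is non-degenerate and linearly normal, with $\dim\Sec X=6$ by Lemma \ref{lem:ext}. So Remark \ref{rem:known}(ii) gives (IV). The third gives (V) by Proposition \ref{prop:mukai}. For existence, see \cite{her} and Section \ref{sec:ex}.
\end{proof}

\begin{remark}\label{rem:open}
For $n=4$, Proposition \ref{prop:num} allows type $(5,5)$ on $Q^6$, type $(2,5)$ on $Q^9$ and type $(3,5)$ on $Q^7$. The first two do not exist, by Theorem \ref{thm:codim} and Proposition \ref{prop:parity}. So type $(3,5)$ on $Q^7$ is the only undecided case with $n\leq4$ or $r\leq7$. In general, apart from type $(3,3)$ on $Q^8$, every type whose existence is undecided has $q=1$, $p\geq2$ and $r\geq7$.
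\end{remark}

\section{Constructing examples}\label{sec:ex}

The constructions below do not depend on Sections \ref{sec:inverse}--\ref{sec:dim}.

\begin{example}\label{ex:severi}
Let $J$ be the complex Jordan algebra of Hermitian $3\times3$ matrices over a composition algebra, so $\dim J\in\{6,9,15,27\}$. The adjoint $A\mapsto A^\#$ is a Cremona involution of $\p(J)$ whose base scheme is a Severi variety \cite{e-sb}. If $\tr A=0$ then $2\tr A^\#=-\tr A^2$. So $Q:=\{\tr A=\tr A^\#=0\}$ is a smooth quadric of dimension $3$, $6$, $12$ or $24$. We have $(A^\#)^\#=\det(A)A$, and $\det$ does not vanish identically on $Q$. Hence the adjoint restricts to a special involution of $Q$ of type $(2,2)$. Its base scheme is a smooth hyperplane section of the Severi variety.
\end{example}

\begin{example}\label{ex:spinor}
We apply on $Q^5$ the construction by globally generated bundles of \cite[Proposition 4.5]{e-sb} and \cite[\S6]{a-s}. Let $\Lambda\subset\C^8$ be a non-degenerate hyperplane, and let $Q'\subset\p^6$ be the smooth quadric of isotropic lines in $\Lambda$. Let $\cG:=(\Lambda^*\otimes\O)/\cS$ be Ottaviani's bundle of rank $3$ \cite{ott}. Then
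$$\p(\cG)=\{(x,[s])\in Q^5\times Q'\mid s\in\cS_x\},$$
and the fibres of $\p(\cG)\to Q'$ are planes of $Q^5$.

As $\cG(1)$ is globally generated and the dimension is $5$, a general morphism $\O(-1)^{\oplus2}\to\cG$ degenerates along a smooth $X$ of codimension $2$ and has cokernel $\I_X(4)$ \cite{kle}. This gives the resolution in (III). It shows that $H^1(\I_X)=0$, so $X$ is connected. The blowing-up of $X$ is cut out in $\p(\cG)$ by two general divisors of bidegree $(1,1)$. So it meets a general fibre of $\p(\cG)\to Q'$ in one point. Hence the seven quartics define a special map $Q^5\da Q'$, of type $(4,4)$ by Proposition \ref{prop:num}.
\end{example}

\begin{example}\label{ex:mukai}
The quadrics through $\mathbb S$ define a map $\p^{15}\da Q^8$ whose fibres are linear spaces $\p^7$ \cite[\S4]{e-sb}. Its restriction to a general $\p^8$ is a known special transformation onto $Q^8$ (see \cite{sta1}). The preimage of a smooth hyperplane section $Q'\subset Q^8$ is a smooth quadric $Q^{14}\supset\mathbb S$. A general $\p^8$ cuts $Q^{14}$ in a smooth quadric $Q$ and cuts $\mathbb S$ in a smooth threefold. It meets a general fibre of $Q^{14}\da Q'$ in one point. So we get a special map $Q\da Q'$ as in (V). By Theorem \ref{thm:codim}, its inverse is not special.
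\end{example}

\end{document}
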